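\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,times}

\title{A short proof that torsion-free abelian groups\\ are Borel complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\C{{\cal C}}
\def\pr{{\rm pr}}
\def\Wev{W_{\rm ev}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\maketitle

\section{Introduction}

In 1989, Friedman and Stanley \cite{FS} proved that countable graphs are Borel complete and asked whether the same holds for TFAB, the class of countable torsion-free abelian groups. Positive answers were given by Paolini and Shelah \cite{PS} and by Laskowski and Ulrich \cite{LU1}. Since then, Crittenden and Harrison-Trainor \cite{CHT} have streamlined the first proof, while Laskowski and Ulrich \cite{LU2,LU3} have extended the second to modules. This note gives a shorter proof, using only elementary linear algebra and a back-and-forth argument.

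\begin{Theorem}\label{main}
There is a continuous map $R\mapsto G_R$ from graphs on $\omega$ to torsion-free abelian groups on $\omega$ such that $R\cong R'$ if and only if $G_R\cong G_{R'}$. In particular, TFAB is Borel complete.
\end{Theorem}

Like \cite{LU1} and \cite{LU2}, we pass through groups with named subgroups. These were studied by G\"obel and Shelah \cite{GS}, and were shown to be Borel equivalent to TFAB by Shelah and Ulrich \cite{ShU}. We need only those of exponent two.

\begin{Definition}
A {\em tagged space} $(A,U_n)_{n\in\omega}$ is an $\FF_2$-vector space $A$ with a sequence of subspaces $U_n$, called its {\em tags}. Isomorphisms must carry the $n$th tag onto the $n$th tag.
\end{Definition}

The closest earlier arguments are those of \cite{LU1} and \cite{LU2}, and we take two ideas from them. One is to store information in the set of vectors that lie in no tag. The other is to amalgamate by adding tags and then spending unused tags on new vectors (Lemma~\ref{amalg}).

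In those papers, the untagged vectors yield a basis. The basis is given an equivalence relation, every permutation of whose classes is shown to lift to an automorphism, and two copies of this structure are linked to form an `engine' for coding graphs. None of these steps occurs here. We instead build a Fra\"\i ss\'e limit {\em over the graph being coded}, so that the isomorphisms we need come from uniqueness of the limit. The passage to TFAB is also shorter. In \cite{LU1} it is a chain of three reductions from \cite{ShU}, and in \cite{LU2} it goes through free-like tagged modules and independent elements of a completion of the ring. Here the group is the kernel of a single explicit homomorphism.

\begin{Remark}\label{universe}
Any fixed countably infinite set can serve as a universe in place of $\omega$. Likewise, an infinite subgroup of a fixed countable group $H$ becomes a group on $\omega$ when its elements are listed in the order given by a fixed enumeration of $H$, and this operation is continuous. Throughout, $V$ denotes the vector space $\bigoplus_\omega\FF_2$.
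\end{Remark}

Section~\ref{transfer} reduces tagged spaces to TFAB, and Section~\ref{graphs} reduces graphs to tagged spaces. Theorem~\ref{main} follows by composing the two reductions. The only result we quote is the Borel completeness of graphs.

\section{Showing (tagged spaces) $\le_B$ TFAB}\label{transfer}

The construction in this section is modeled on the classical connection between almost completely decomposable groups and vector spaces with distinguished subspaces; see \cite{Arnold} and \cite{Mader}. To avoid making choices we use free modules on sets of vectors, a device also used in \cite{LU2}.

\begin{Theorem}\label{toTFAB}
There is a continuous reduction from tagged spaces with universe $V$ to TFAB.
\end{Theorem}

\begin{proof}
Let $(V,U_n)_{n\in\omega}$ be given. By inserting two copies of $V$ at the front of every list of tags, we may assume that $U_0=U_1=V$. Let $p_0,p_1,\dots$ be the odd primes, and let $H$ be the $\Q$-vector space with basis $\{e_{n,v}:n\in\omega,\ v\in V\}$. Inside $H$, put
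$$D_n:=\bigoplus_{u\in U_n}\Z[1/p_n]\,e_{n,u}\qquad\hbox{and}\qquad D:=\bigoplus_{n\in\omega}D_n.$$
As each $p_n$ is odd, there is a homomorphism $\sigma:D\rightarrow V$ with $\sigma(ap_n^{-k}e_{n,u})=au$ for $a\in\Z$ and $k\in\omega$. It maps $D_n$ onto $U_n$. The group we want is
$$G:=\ker\sigma.$$
It is torsion-free, and $2D\subseteq G\subseteq D$. Whether a given element of $H$ lies in $G$ depends on finitely many statements `$u\in U_n$', so by Remark~\ref{universe} the construction is continuous.

Let $D_n'$, $D'$, $G'$ arise in the same way from $(V,U'_n)_{n\in\omega}$. An isomorphism $g$ between the tagged spaces gives an isomorphism $G\cong G'$ via $e_{n,u}\mapsto e_{n,g(u)}$. Conversely, let $f:G\rightarrow G'$ be an isomorphism. Since $2D\subseteq G\subseteq D$, and similarly for $G'$, it extends to a linear isomorphism $f:\Q D\rightarrow\Q D'$ of the rational spans.

\medskip
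\noindent{\bf Claim.} $f(D_n)=D_n'$ for every $n$.

\medskip
The subgroup $2D_n$ of $G$ is $p_n$-divisible, so $f(2D_n)\subseteq\bigcap_k p_n^kD'=D'_n$. Thus $f(\Q D_n)\subseteq\Q D_n'$ for all $n$. That is, $f$ commutes with the projections $\pr_n$ onto the $n$th summands. Now $\pr_n(G)=D_n$: given $d\in D_n$, choose $m\in\{0,1\}$ with $m\neq n$, and note that $d-e_{m,\sigma(d)}$ lies in $G$ and projects to $d$. Likewise $\pr_n(G')=D'_n$. Hence $f(D_n)=f(\pr_n(G))=\pr_n(G')=D'_n$, proving the Claim.

\medskip
By the Claim, $f$ induces an isomorphism $D/G\rightarrow D'/G'$ taking the image of $D_n$ onto the image of $D'_n$. But $\sigma$ identifies $D/G$ with $V$ and the image of $D_n$ with $U_n$, and the same holds for $D'/G'$. So the two tagged spaces are isomorphic.
\end{proof}

\section{Tagged spaces are Borel complete}\label{graphs}

The following is Theorem~3.1 of \cite{LU1}, with a continuous reduction.

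\begin{Theorem}\label{tagBC}
There is a continuous reduction from graphs on $\omega$ to tagged spaces with universe $V$. In particular, the class of tagged spaces with universe $\bigoplus_\omega\FF_2$ is Borel complete.
\end{Theorem}

Let $W$ be the $\FF_2$-vector space of finite subsets of $\omega$, with symmetric difference as addition. The vertices and edges of a graph on $\omega$ form a subset $S$ of $W$, and our plan is to describe $S$ using subspaces. We could do so by tagging each line $\{0,w\}$ with $w\notin S$, but the result would depend on the order in which these lines were listed. To remove this dependence, we place the tags generically on a space that maps to $W$.

\begin{Definition}\label{cover}
Let $S\subseteq W$. An {\em $S$-cover} is a tagged space $(A,U^A_n)_{n\in\omega}$ together with a linear map $\pi:A\rightarrow W$, not necessarily onto, such that
\begin{enumerate}
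\item every nonzero vector lies in only finitely many tags; and
\item $\pi(X^A)\subseteq S$, where $X^A:=A\setminus\bigcup_n U^A_n$.
\end{enumerate}
An {\em embedding} $f:A\rightarrow B$ of $S$-covers is an injective linear map that commutes with the maps to $W$ and satisfies $f^{-1}(U_n^B)=U_n^A$ for all $n$. If the inclusion is an embedding, then $A$ is a {\em subcover} of $B$. A countable $S$-cover $M$ is {\em generic} if, whenever $A$ is a subcover of a finite $S$-cover $B$, every embedding $A\rightarrow M$ extends to an embedding $B\rightarrow M$.
\end{Definition}

Every subspace of an $S$-cover is a subcover under the induced structure, and the union of a chain of $S$-covers under the subcover relation is an $S$-cover. By (1), a finite $S$-cover has only finitely many nonzero tags. Taking $A=0$ shows that a generic $S$-cover contains a copy of every finite one.

\begin{Lemma}\label{amalg}
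Suppose $B$ and $C$ are finite $S$-covers and $A=B\cap C$ is a subcover of both. Then $B$ and $C$ are subcovers of a single finite $S$-cover $E$.
\end{Lemma}

\begin{proof}
Let $E=B+C$ be the amalgamated sum of the vector spaces over $A$, so that $B\cap C=A$ in $E$. The maps to $W$ agree on $A$, so they extend to a linear map $\pi$ on $E$. Put $T_n:=U_n^B+U_n^C$. If $b\in U_n^B$, $c\in U_n^C$ and $b+c\in B$, then $c\in A\cap U_n^C=U_n^A\subseteq U_n^B$. Thus $T_n\cap B=U_n^B$, and symmetrically $T_n\cap C=U_n^C$.

Since $T_n=0$ for all but finitely many $n$, we can assign distinct indices $n(e)$ with $T_{n(e)}=0$ to the vectors $e\in E\setminus(B\cup C)$. Put $U^E_{n(e)}:=\{0,e\}$, and put $U_n^E:=T_n$ for all other $n$. Each $\{0,e\}$ meets $B$ and $C$ trivially, so the tags of $E$ restrict to those of $B$ and $C$. Only finitely many of them are nonzero. Every vector outside $B\cup C$ lies in a tag, so $X^E=X^B\cup X^C$, and $\pi$ maps this set into $S$.
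\end{proof}

The next proof is Fra\"\i ss\'e's construction (see \cite[Section~7.1]{Hodges}), written out so that its continuity in $S$ can be checked.

\begin{Proposition}\label{generic}
Let $S\subseteq W$.
\begin{enumerate}
\item Any two generic $S$-covers are isomorphic.
\item If $M$ is a generic $S$-cover, then $\pi(X^M)=S$.
\item There is a generic $S$-cover $M_S$ with universe $V$, depending continuously on $S\in2^W$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Finite sets of vectors span finite subcovers. So, by genericity, the isomorphisms between finite subcovers of two generic $S$-covers form a back-and-forth system. It is nonempty, as it contains the map $0\mapsto0$.

(2) For $s\in S$, the space $\{0,a\}$ with $\pi(a)=s$ and all tags zero is an $S$-cover. It embeds in $M$, and the image of $a$ is an element of $X^M$ that $\pi$ sends to $s$. The inclusion $\pi(X^M)\subseteq S$ holds by definition.

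(3) Write $V=\bigcup_k\FF_2^k$. Let $\C$ be the countable set of all tagged spaces on some $\FF_2^k$ that have only finitely many nonzero tags and are equipped with a linear map to $W$. Every finite $S$-cover is isomorphic to a member of $\C$. Call $(A,B,f)$ a {\em task} if $B\in\C$, $A$ is a subspace of $B$ with the induced structure, and $f:A\rightarrow V$ is linear. Independently of $S$, fix an enumeration of $\C$ and an $\omega$-list of tasks in which each task occurs infinitely often.

We define a chain of $S$-covers $M_i\in\C$, starting with $M_0=0$. Let $(A,B,f)$ be the $i$th task. If $B$ is an $S$-cover and $f$ embeds $A$ in $M_i$, let $M_{i+1}$ be the first $S$-cover in $\C$ that has $M_i$ as a subcover and admits an embedding of $B$ extending $f$. There is one, by Lemma~\ref{amalg} applied to $M_i$ and a copy of $B$ meeting it in $f(A)$. Otherwise, let $M_{i+1}=M_i$.

Put $M_S:=\bigcup_iM_i$. An embedding of a finite $S$-cover into $M_S$ is an embedding into $M_i$ for all large $i$, so $M_S$ is generic. It therefore contains a copy of each $S$-cover $\FF_2^k$ with $U_0=\FF_2^k$ and with $\pi$ and all other tags zero. So it is infinite, and its universe is $V$. Finally, whether a given member of $\C$ is an $S$-cover depends on finitely many statements `$w\in S$'. By induction, each $M_i$ is a locally constant function of $S$, so $S\mapsto M_S$ is continuous.
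\end{proof}

\noindent{\bf Proof of Theorem~\ref{tagBC}.}
Identify a graph on $\omega$ with its set of edges $R\subseteq[\omega]^2\subseteq W$, and put
$$S(R):=\{\{i\}:i\in\omega\}\cup R.$$
Let $\Wev$ be the subspace of $W$ consisting of the sets of even size. Writing $M_{S(R)}=(V,\pi,U_n)_{n\in\omega}$, we send $R$ to the tagged space
$$N_R:=\bigl(V,\ \ker\pi,\ \pi^{-1}(\Wev),\ U_0,\ U_1,\ \dots\bigr).$$
This map is continuous by Proposition~\ref{generic}(3). Let $R'$ be a second graph, and write $M_{S(R')}=(V,\pi',U'_n)_{n\in\omega}$.

First, let $h$ be a permutation of $\omega$ taking $R$ to $R'$. It acts on $W$ as a linear automorphism that preserves $\Wev$ and takes $S(R)$ onto $S(R')$. Composing with $h$ gives a bijection from $S(R)$-covers to $S(R')$-covers that leaves the embeddings unchanged, so $(V,h\pi,U_n)_{n\in\omega}$ is a generic $S(R')$-cover. By Proposition~\ref{generic}(1), there is a linear automorphism $f$ of $V$ with $\pi'f=h\pi$ and $f(U_n)=U'_n$ for all $n$. Since $h$ preserves both $0$ and $\Wev$, $f$ also respects the two additional tags. Thus $N_R\cong N_{R'}$.

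Conversely, let $f:N_R\rightarrow N_{R'}$ be an isomorphism. By Proposition~\ref{generic}(2), the images of $\pi$ and $\pi'$ contain all singletons, so both maps are onto $W$. Since $f(\ker\pi)=\ker\pi'$, there is a linear automorphism $g$ of $W$ with $g\pi=\pi'f$. Since $f$ respects the second tag, $g(\Wev)=\Wev$. Since $f$ takes $V\setminus\bigcup_nU_n$ onto $V\setminus\bigcup_nU'_n$, Proposition~\ref{generic}(2) gives $g(S(R))=S(R')$.

Comparing the members of odd size in $S(R)$ and $S(R')$, we see that $g$ permutes the singletons, say $g(\{i\})=\{h(i)\}$. Comparing those of even size gives $g(R)=R'$. By linearity, $g(\{i,j\})=\{h(i),h(j)\}$ for $i\neq j$, so $h$ is a graph isomorphism from $R$ to $R'$. \qed

\medskip

Theorems~\ref{tagBC} and~\ref{toTFAB} together prove Theorem~\ref{main}. They also show that countable tagged abelian groups, abelian groups and torsion-free abelian groups are all Borel complete. In particular, we recover the Borel equivalence of these three classes, first proved in \cite{ShU}.

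\end{document}
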